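\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\P{\mathbb{P}}
\def\GL{\mathsf{GL}}
\def\SL{\mathsf{SL}}
\def\Is{\mathsf{Iso}}
\def\Ad{\mathsf{Ad}}
\def\k{\mathfrak{k}}
\def\l{\mathfrak{l}}
\def\g{\mathfrak{g}}

\begin{document}

\title[Flexibility vs sub-rigidity]{Volume preserving actions of lattices, flexibility vs sub-rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Must a volume preserving action of a higher rank lattice preserve a sub-rigid (or almost rigid) geometric structure? We show that it need not, even after a topological conjugacy. For $n\geq 4$, $\SL_n(\Z)$ has an analytic, ergodic, volume preserving action on a closed manifold, no smooth model of which preserves such a structure. Moreover, every higher rank lattice has an analytic ergodic action whose only invariant geometry is the volume. On the way, we prove that every analytic flow occurs inside an ergodic volume preserving action of $\SL_n(\Z)$, and that a sub-rigid structure induces rigid structures on an open dense part of any submanifold.
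\end{abstract}

\maketitle
\tableofcontents

\section{On geometric structures}

Smooth means $C^\infty$ and analytic means real analytic. A volume is a positive density, so no orientation is required. An analytic action is called volume preserving if it preserves an analytic volume.

\subsubsection*{\sc Structures of algebraic type} (see \cite{Be, DG, Gro})
Let $M$ be a manifold of dimension $m$. The $r$-jets at $0$ of parametrizations of $M$ by $\R^m$ form a principal bundle $P^r(M)$. Its group is the algebraic group $D^r_m$ of $r$-jets of diffeomorphisms of $(\R^m,0)$. A {\bf geometric structure} of order $r$ is a smooth equivariant map $\sigma:P^r(M)\to Z$, where $Z$ is the set of real points of a smooth variety with an algebraic action of $D^r_m$, all defined over $\R$. Thus all our structures are of algebraic type. Tensors, distributions, connections and finite unions of them are examples.

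In a parametrization $\chi$, the structure reads $\sigma_\chi(p)=\sigma(jet^r_0\,\chi(p+\cdot))$. If $g$ is a change of parameters and $j_pg\in D^r_m$ is the $r$-jet at $0$ of $g(p+\cdot)-g(p)$, then
\begin{equation}\label{change}
\sigma_{\chi\circ g}(p)=(j_pg)^{-1}\,\sigma_\chi(g(p)).
\end{equation}

For $J\geq r$, a germ of diffeomorphism $f$ fixing $x$ is a {\bf $J$-isometry} at $x$ if $f^*\sigma$ and $\sigma$ have the same $(J-r)$-jet at $x$. The $J$-jets of these germs form a group $\Is^J_x$. The $(J-r)$-jets of the maps $\sigma_\chi$ define a structure $\sigma^{(J)}$ of order $J$, and $\Is^J_x$ is identified with the stabilizer of its value at a frame over $x$.

\subsubsection*{\sc Rigidity}
The structure is {\bf rigid} if, for some $k$, the map $\Is^{k+1}_x\to\Is^k_x$ is injective for all $x$. We will use Gromov's open-dense theorem in the following form.

\begin{theorem}[\cite{Gro}, see also \cite{Be, DG}]\label{open.dense}
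If the isometry group of a smooth rigid structure has a dense orbit, then there is an invariant open dense set on which the germs of Killing fields span every tangent space and form a locally constant sheaf of finite dimensional Lie algebras.
\end{theorem}

\subsubsection*{\sc Sub-rigidity}
Benveniste and Fisher \cite{BF} introduced a weaker condition, which they called almost rigidity. We use the terminology of Bekkara and Zeghib \cite{BZ}.

\begin{definition}
A structure is {\bf sub-rigid} if there are integers $K>k\geq 0$ such that, at every point, a $K$-isometry with a trivial $k$-jet has a trivial $(k+1)$-jet.
\end{definition}

\subsubsection*{Examples}
Some sub-rigid structures are rigid ones that degenerate along a thin set \cite{BF}. Others are nowhere rigid. This is the case for contact sub-Riemannian metrics and for generic lightlike metrics in dimension $\geq 4$, which nevertheless have rigid structures naturally attached to them \cite{BZ}.

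\section{Actions of lattices}

A higher rank lattice is here a lattice in a connected simple Lie group with finite center and real rank $\geq 2$. The program of Gromov and Zimmer aims to classify their volume preserving actions on closed manifolds (see \cite{Fi}). Two contrasting classes of examples shape it.

\subsubsection*{Induced actions}
Let $\phi$ be any flow on a closed manifold $Y$. For $\theta=[v]\in\P^{n-1}=\P(\R^n)$ and $\gamma\in\SL_n(\R)$, put $c(\gamma,\theta)=\log(|\gamma v|/|v|)$. The formula
\begin{equation}\label{induced}
\gamma(\theta,y)=\bigl(\gamma\theta,\ \phi_{-c(\gamma,\theta)}(y)\bigr)
\end{equation}
defines an action on $\P^{n-1}\times Y$, which we call {\bf induced by $\phi$}. As Stuck observed \cite{St}, such actions are as varied as flows are. They have no invariant probability measure, and the hypothesis of an invariant volume is meant to exclude them.

\subsubsection*{Affine actions and their blow-ups}
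The standard volume preserving actions, on tori, nilmanifolds and other homogeneous spaces, preserve a connection. Katok and Lewis \cite{KL}, and then Benveniste, obtained new volume preserving actions by blowing up closed orbits. Benveniste and Fisher \cite{BF} showed that these preserve no rigid structure, but do preserve a sub-rigid one. The Kummer type action on a Calabi--Yau threefold studied in \cite{BZ} also preserves a sub-rigid structure.

\subsubsection*{A question}
Sub-rigidity thus appeared as a candidate for a geometry common to all actions. Fisher asks in \cite{Fi} whether every smooth (or analytic) action of a higher rank lattice preserves a smooth (or analytic) sub-rigid structure and, more generally, whether it preserves a rigid structure on an open dense set of full measure. The central case is that of ergodic volume preserving actions.

\section{Actions without sub-rigid structures, Results}

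Our main result answers the first question negatively in this central case, and shows that changing the differentiable structure does not help.

\begin{theorem}\label{main}
For every $n\geq 4$, there is an analytic, volume preserving, ergodic action of $\SL_n(\Z)$ on a closed connected manifold such that no smooth action topologically conjugate to it preserves a smooth sub-rigid structure.
\end{theorem}

The conjugate action is not assumed to preserve a volume. If the differentiable structure is kept fixed, we can treat all lattices, and exclude much more than sub-rigid structures.

\begin{theorem}\label{volume.only}
Let $G$ be a connected simple Lie group with finite center and real rank $\geq 2$.

1. Every lattice $\Gamma\subset G$ has an analytic, volume preserving, ergodic action with finite kernel on a closed connected manifold $M$ with the following property. If a smooth geometric structure $\sigma$ on $M$ is invariant under a finite index subgroup of $\Gamma$, then every divergence free vector field is a Killing field of $\sigma$. In particular, $\sigma$ is not sub-rigid.

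2. The group $G$ has an analytic, locally free, volume preserving, ergodic action on a closed connected manifold which preserves no smooth sub-rigid structure.
\end{theorem}

Theorem \ref{main} rests on two other results. The first says that an ergodic invariant volume does not remove the induced actions.

\begin{theorem}\label{universal}
Let $n\geq 3$ and let $\phi$ be any analytic flow on a closed manifold. There is an analytic, volume preserving, ergodic action of $\SL_n(\Z)$ on a closed connected manifold, whose restriction to some invariant analytic submanifold is the action induced by $\phi$.
\end{theorem}

The second shows that the passage from sub-rigid to rigid structures observed in \cite{BZ} is a general fact, which holds even inside the locus where a structure degenerates.

\begin{theorem}\label{restriction}
Let $\sigma$ be a smooth sub-rigid structure on $M$ and let $X\subset M$ be a submanifold. There are finitely many disjoint open subsets of $X$, with dense union, each endowed with a smooth rigid structure. These subsets and structures are preserved by all local isometries of $\sigma$ that preserve $X$.
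\end{theorem}

\begin{remarks} ${}$

1. Taking $X=M$ in Theorem \ref{restriction}, and adjoining $\sigma$ to the rigid structures, one extends Theorem \ref{open.dense} to smooth sub-rigid structures. For a meromorphic counterpart, see Dumitrescu \cite{Du}.

2. Taking a suspension in Theorem \ref{universal}, one realizes any analytic diffeomorphism of a closed manifold as a subsystem of an element of $\SL_n(\Z)$, in an ergodic volume preserving action.

3. Our construction combines those of Katok--Lewis and Stuck. Fisher and Melnick \cite{FM} use related ingredients to build actions in dimension $n$, without requiring an invariant volume.

4. We do not settle the second question of \cite{Fi}: all our examples preserve a connection outside a hypersurface. They show that this exceptional set cannot be absorbed by letting the geometry degenerate along it. Analytic actions with an ergodic volume are also the subject of the recent preprint \cite{RW}, which we do not use.

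5. The proof of Theorem \ref{main} uses a finite subgroup of $\SL_n(\Z)$. We do not know whether the statement holds for $n=3$, or for torsion free lattices.
\end{remarks}

\section{Proof of Theorem \ref{restriction}}

We use the classical method of prolongation and projection. The projection is made in the target variety, by means of the following consequence of Rosenlicht's theorems.

\begin{lemma}\label{quotient}
Let a Zariski connected real algebraic group $H$ act on a variety $Z$, and let $H_0$ be a normal algebraic subgroup. Then $Z$ is a finite disjoint union of smooth, locally closed, $H$-invariant subvarieties $Z_i$, each with an equivariant morphism $q_i$ to a smooth $H/H_0$-variety, such that $\ker dq_i$ is everywhere the tangent space of the $H_0$-orbit. In particular, the stabilizer of $q_i(z)$ and the image in $H/H_0$ of the stabilizer of $z$ have the same Lie algebra.
\end{lemma}

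\begin{proof}
By Noetherian induction, it suffices to find one dense open stratum when $Z$ is irreducible. By \cite[Theorems 1 and 2]{Ro}, the $H_0$-invariant rational functions separate generic $H_0$-orbits, and their field has a model on which $H/H_0$ acts regularly. The resulting equivariant rational map has the required properties on a dense open set, hence on the union of its $H$-translates.
\end{proof}

Let $d=\dim X$. Let $\hat P^J\to X$ be the bundle of $J$-jets of parametrizations $(\R^m,\R^d)\to(M,X)$, and let $H^J\subset D^J_m$ be its group. Restrict $\sigma^{(J)}$ to $\hat P^J$, and apply the lemma to a normal subgroup $H_0$ of $H^J$. The strata $Z_i$ partition $X$ into finitely many locally closed sets, whose interiors therefore have dense union. Over each interior, $q_i\circ\sigma^{(J)}$ is a smooth equivariant map defined on $\hat P^J/H_0$. We call it the {\bf projection} of $\sigma^{(J)}$ to $\hat P^J/H_0$. It is invariant under the local isometries that preserve $X$.

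\subsubsection*{First step: a differential inequality along $X$}
Let $K>k$ be given by sub-rigidity. Let $\sigma'$ be the projection of $\sigma^{(K)}$ to $\hat P^{k+1}$, defined over an open dense set $X_0\subset X$. By sub-rigidity and Lemma \ref{quotient}, the stabilizers of its values meet $\ker(H^{k+1}\to H^k)$ in discrete groups. So $\sigma'$ is an immersion on the fibers of $\hat P^{k+1}\to\hat P^k$. We claim:

\smallskip
{\it If $f$ preserves $X$, is a $(K+\ell)$-isometry at $x\in X_0$ and has a trivial $k$-jet there, then $f|_X$ has a trivial $(\ell+1)$-jet at $x$.}
\smallskip

Take coordinates in which $x=0$ and $X=\R^d$. For $y\in\R^d$, let $u(y)$ be the list of all derivatives of order $\leq k$ of $f-\mathrm{id}$ at $y$, including the transverse ones. Let $w(y)$ be the list of those of order $k+1$. Then $u(0)=0$, and $w(0)=0$ by sub-rigidity.

The structures $f^*\sigma^{(K)}$ and $\sigma^{(K)}$ agree to order $\ell$ at $0$. Along $X$, near $0$, they take their values in the same stratum. Write $\sigma'(y;u,w)$ for the value of $\sigma'$ at the frame that differs by $(u,w)$ from the standard frame at $y$. In a chart of the target, we get
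$$\sigma'(y;u(y),w(y))-\sigma'(y;0,0)=O(|y|^{\ell+1}).$$
Since $\sigma'$ is an immersion in the variable $w$, this gives $|w|\leq C(|u|+|y|^{\ell+1})$ near $0$. On the other hand, $|du|\leq C(|u|+|w|)$ by the definition of $u$ and $w$. Gronwall's lemma along rays yields $u=O(|y|^{\ell+2})$, which proves the claim.

\subsubsection*{Second step: an intrinsic structure on $X$}
Put $L=\dim H^k+1$ and $J=K+L$. For $x\in X_0$, let $I\subset H^J$ be the stabilizer of a value of $\sigma^{(J)}$ over $x$, and let $I_\ell$ be its image in $D^\ell_d$. By the claim, $I_{L+1}$ is a quotient of the image of $I$ in $H^k$. Hence
$$0\leq\dim I_1\leq\dots\leq\dim I_{L+1}\leq L-1,$$
and $\dim I_{\ell+1}=\dim I_\ell$ for some $1\leq\ell\leq L$. Each $\dim I_\ell$ is a difference of two dimensions of stabilizers, which are semicontinuous in $x$. So the least such $\ell$ is locally constant on an open dense set.

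On the interior of the set where it has a given value $\ell$, let $\tau$ be the projection of $\sigma^{(J)}$ to $P^{\ell+1}(X)$, which is the quotient of $\hat P^J$ by $\ker(H^J\to D^{\ell+1}_d)$. We obtain geometric structures on finitely many open subsets of $X$ with dense union, and they have the required invariance.

By the choice of $\ell$, the Lie algebra of the stabilizer of a value of $\tau$ contains no non-zero homogeneous vector field of degree $\ell+1$. Consider an $(\ell+2)$-isometry of $\tau$ with a trivial $(\ell+1)$-jet. In coordinates, its jet is $\mathrm{id}+p$, with $p$ homogeneous of degree $\ell+2$. Differentiating (\ref{change}) once shows that each $\partial_ip$ belongs to that Lie algebra. Hence $p=0$, and $\tau$ is rigid. \qed

\section{Twisted blow-ups, proof of Theorem \ref{universal}}

\subsection{The local model}\label{model}
Let $V=\R^N$, $N\geq 2$, and let $\phi$ be an analytic flow on a closed manifold $Y$, preserving an analytic volume $dy$. Let $B$ be the quotient of $(V-\{0\})\times\R\times Y$ by the free and proper analytic action of $\R^*$
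$$t\cdot(v,\rho,y)=\bigl(tv,\ \mathrm{sgn}(t)\,|t|^{-N}\rho,\ \phi_{\log|t|}(y)\bigr).$$
The group $\GL(V)$ acts analytically on $B$, through the variable $v$. It preserves the compact hypersurface $E=\{\rho=0\}$. Normalizing by $|v|=1$ identifies $E$ with $\P(V)\times Y$, and the action on $E$ is given by (\ref{induced}).

The map
$$\beta[v,\rho,y]=\bigl(\mathrm{sgn}(\rho)\,|\rho|^{1/N}v,\ \phi_{\frac1N\log|\rho|}(y)\bigr)$$
is a well defined analytic diffeomorphism from $B-E$ onto $(V-\{0\})\times Y$. It conjugates the action of $\GL(V)$ to the product of the linear action on $V$ and the {\it trivial} action on $Y$.

In the chart $v=(\theta,1)$, $\theta\in\R^{N-1}$, the first component of $\beta$ is $t(\theta,1)$ with $|t|^N=|\rho|$. Since $\phi$ preserves $dy$, the pull-back of $dv\,dy$ is
$$|t|^{N-1}\,dt\,d\theta\,dy=\tfrac1N\,d\rho\,d\theta\,dy.$$
So it extends to an analytic volume on $B$. When $Y$ is a point, this is the construction of Katok and Lewis \cite{KL}.

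\subsubsection*{Gluing}
Let a group $\Gamma$ act analytically on a closed connected manifold $M_0$, preserving a volume and fixing pointwise a submanifold $Y$. A {\bf linearizing chart} is an analytic identification of a neighborhood of $Y$ with a neighborhood of $\{0\}\times Y$ in $V\times Y$, in which the volume is $dv\,dy$ and the germ of each $\gamma$ is $(v,y)\mapsto(\gamma v,y)$, for a linear action of $\Gamma$ on $V$.

Given such a chart, use $\beta$ to glue $M_0-Y$ to a small neighborhood $\{|\rho|\,|v|^N<\epsilon\}$ of $E$. The result is a closed connected analytic manifold $M=(M_0-Y)\cup E$. By the above, the action and the volume extend analytically to $M$. The actions on $M$ and $M_0$ agree outside null sets, so one is ergodic if the other is.

\subsection{An ergodic action with a fixed torus}\label{nil}
Let $\Gamma=\SL_n(\Z)$ and $A=\mathrm{Sym}^2\R^n$. Consider the Heisenberg group $A\times A^*\times\R$, with the law
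$$(a,b,z)(a',b',z')=(a+a',\,b+b',\,z+z'+b(a')).$$
Let $\mathcal H$ be its quotient by the lattice of integer points. The group $\Gamma$ acts on $\mathcal H$ by the automorphisms $(a,b,z)\mapsto(\gamma a,\gamma b,z)$. Let it act diagonally on
$$M_0=\T^n\times\mathcal H^p,\qquad p\geq 1.$$

A group of automorphisms of a compact nilmanifold is ergodic as soon as it is ergodic on the maximal torus factor \cite{BG}. Here the characters of this torus form a lattice in a sum of non-trivial irreducible representations of $\SL_n(\R)$. By Zariski density, no non-zero character has a finite $\Gamma$-orbit. So $\Gamma$ is ergodic on the torus factor, and on $M_0$.

The product of the central circles is a pointwise fixed torus $\T^p$, and the coordinates above give a linearizing chart around it. More generally, suppose that $Y\subset\T^p$ has an analytic tubular neighborhood, open in $\R^e\times Y$, in which the Haar volume of $\T^p$ is the product volume. Then $Y$ has a linearizing chart in $M_0$, with
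\begin{equation}\label{normal}
V=\R^n\oplus(A\oplus A^*)^p\oplus\R^e,
\end{equation}
where $\Gamma$ acts trivially on $\R^e$. In the blow-up twisted by $\phi$, the submanifold $\P(\R^n)\times Y$ of $E$ is invariant, and carries the action induced by $\phi$.

\subsection{Arbitrary flows}
Let $\xi$ be an analytic vector field on a closed manifold $Y_0$. Embed $Y_0$ analytically in a torus $\T^{p-1}$ \cite{Gra}, and extend $\xi$ to an analytic vector field on this torus \cite{Ca}. On $\T^p=\T^{p-1}\times\R/\Z$, the vector field
$$\cos(2\pi s)\,\xi-\frac{\sin(2\pi s)}{2\pi}\,(\mathrm{div}\,\xi)\,\frac{\partial}{\partial s}$$
is divergence free and equals $\xi$ on $Y_0\times\{0\}$. Apply \S\ref{nil} to $Y=\T^p$ and its flow. The submanifold $\P(\R^n)\times Y_0\times\{0\}$ is as required in Theorem \ref{universal}. \qed

\section{Proof of Theorem \ref{main}}

\subsection{Recurrence in algebraic actions}
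The following standard fact underlies Furstenberg's proof of the Borel density theorem \cite{Fu}.

\begin{lemma}\label{recurrence}
Let a real linear algebraic group act on a variety $Z$. Let $g$ be an element of the group and $g_e$ the elliptic part of its real Jordan decomposition. If $z\in Z$ is recurrent for $g$, then $g^jz=g_e^jz$ for all $j\in\Z$.
\end{lemma}

\begin{proof}
Let $C$ be the Zariski closure of the group generated by $g$. It is commutative and contains $g_e$. Orbits of real algebraic groups are locally closed, so $Cz$ is homeomorphic to $C/C_z$. The image of $g$ in the group $C/C_z$ is thus recurrent, and generates a relatively compact subgroup. It is therefore elliptic. Algebraic homomorphisms preserve the Jordan decomposition, so $g$ and $g_e$ have the same image.
\end{proof}

\subsection{A topological obstruction}
Gromov \cite{Gro} (see also \cite{DG}) showed that simple connectivity of a manifold strongly restricts the isometric dynamics on it. We need a result of this kind in which only a minimal set is simply connected, and this set may be wildly embedded.

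\begin{proposition}\label{obstruction}
Let $X$ be a manifold with a locally constant sheaf of finite dimensional Lie algebras of vector fields, which span every tangent space. A diffeomorphism $f$ preserving this sheaf has no minimal set homeomorphic to $S^3$.
\end{proposition}

\begin{proof}
Suppose $F$ is such a minimal set. We first prove:

\smallskip
$(*)$ {\it Let $g$ and $Z$ be as in Lemma \ref{recurrence}. A continuous map $u:F\to Z$ with $u\circ f=g\circ u$ is constant.}
\smallskip

Indeed, $u(F)$ is a compact minimal set of $g$. By the lemma, it is an orbit of the compact abelian Lie group generated by $g_e$. Being connected, it is a torus, on which $g$ acts by a translation. Lift $u$ to a map $\tilde u$ from $F$ to the universal cover of this torus. Then $\tilde u\circ f-\tilde u$ is constant, and is zero because $\tilde u$ is bounded. By minimality, $\tilde u$ is constant.

We now apply $(*)$ three times. Since $F$ is compact and simply connected, any local system of finite dimensional vector spaces defined near $F$ is trivial on a neighborhood of $F$. We work with germs along $F$, and shrink neighborhoods when needed.

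\subsubsection*{First step: reduction to a framing}
Let $\k$ be the Lie algebra of sections of our sheaf near $F$. The map $f$ acts on it by an automorphism. Let $\k_x$ be the subalgebra of fields vanishing at $x$. The map $x\mapsto\k_x$, with values in a Grassmannian of $\k$, is $f$-equivariant. By $(*)$, it has a constant value $\k_0$ on $F$.

This map is also equivariant under the local flows of $\k$, which are locally transitive. So it has constant rank, and $X_1=\{x:\k_x=\k_0\}$ is a submanifold containing $F$. The tangent spaces of $X_1$ are spanned by the normalizer $\mathfrak n$ of $\k_0$ in $\k$. Hence $\l=\mathfrak n/\k_0$ is a Lie algebra of vector fields on $X_1$, and evaluation $\l\to T_xX_1$ is bijective at every point. Both $X_1$ and $\l$ are invariant under $f$.

\subsubsection*{Second step: reduction to a commuting framing}
Locally, $X_1$ is a Lie group and $\l$ is its algebra of right invariant fields. The germs of fields commuting with $\l$ are the left invariant ones. They form an $f$-invariant local system; let $\l'$ be its space of sections near $F$. The isomorphism $u(x):\l\to T_xX_1\to\l'$ depends equivariantly on $x$, where $f$ acts through an element of $\GL(\l)\times\GL(\l')$. By $(*)$, it is constant on $F$.

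In the local group, $u$ is the adjoint representation, up to inversion and constant factors. Its level set $X_2\supset F$ is thus a submanifold, locally a coset of the center. It is invariant under $f$, and is framed by the center $\mathfrak z$ of $\l$.

\subsubsection*{Third step: affine functions}
The germs of functions on $X_2$ whose derivatives along $\mathfrak z$ are constant form an $f$-invariant local system. They provide local coordinates, because $\mathfrak z$ is a commuting framing. Let $\mathcal A$ be the space of sections near $F$. The evaluation map $F\to\mathcal A^*$ is equivariant and locally injective. This contradicts $(*)$.
\end{proof}

\subsection{The action}
By Fayad and Katok \cite{FK}, there is an analytic, volume preserving, minimal diffeomorphism $h$ of $S^3$. Fix $\gamma_0\in\SL_2(\Z)$ with an eigenvalue $\lambda>1$, and let $\theta_0\in\P^1$ be the corresponding eigenline. Let $(Y,\phi)$ be the suspension flow of $h$ with constant return time $\log\lambda$. It is analytic, minimal and preserves an analytic volume $dy$.

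Having no fixed point, $h$ preserves orientation. So it is isotopic to the identity \cite{Ce}, and $Y$ is diffeomorphic to $S^3\times S^1$. By analytic approximation \cite{Gra}, $Y$ embeds in $\T^5$ as a two-sided analytic hypersurface. In an analytic collar, the Haar volume is $a(s,y)\,ds\,dy$. Replacing $s$ by $\int_0^sa(s',y)\,ds'$ makes it a product. We can therefore apply \S\ref{nil} with $p=5$ and $e=1$. This gives an analytic, volume preserving, ergodic action of $\SL_n(\Z)$ on a closed connected manifold $M$.

Let $\R^2\subset\R^n\subset V$ be the first coordinate plane, and let $\SL_2(\Z)\subset\SL_n(\Z)$ be the corresponding block. It preserves
$$X=\P(\R^2)\times Y\subset E.$$

\subsubsection*{$X$ is a component of the fixed set of a finite group}
Let
$$\Phi=\{\mathrm{diag}(\epsilon,\epsilon,\epsilon_3,\dots,\epsilon_n):\ \epsilon,\epsilon_i=\pm1,\ \epsilon_3\cdots\epsilon_n=1\}\subset\SL_n(\Z).$$
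It acts on $\R^2$ by the character $\epsilon$. On the rest of (\ref{normal}), its characters are among $1$, $\epsilon_i$, $\epsilon\epsilon_i$ and $\epsilon_i\epsilon_j$. None of these equals $\epsilon$, because each $\epsilon_i$ is non-trivial when $n\geq 4$.

Cover $X$ by the two charts of $B$ where $v_1=1$ or $v_2=1$. In these charts, $\Phi$ fixes $y$, multiplies $\rho$ by $\epsilon$, and multiplies a coordinate of character $\chi$ by $\epsilon\chi$. Its fixed points are exactly those with $\rho=0$ and $v\in\R^2$. So $X$ is a connected component of the fixed set of $\Phi$ in $M$.

\subsubsection*{$\SL_2(\Z)$ acts minimally on $X$}
Let $([v],y)\in X$, and let $w\in\Z^2$ be independent of $v$. Consider the unipotent element $\gamma:x\mapsto x+\det(w,x)\,w$. Then $[\gamma^jv]\to[w]$, and $c(\gamma^j,[v])$ tends to $+\infty$ with increments tending to $0$. Half orbits of $\phi$ are dense, so by (\ref{induced}) the orbit closure of $([v],y)$ contains $\{[w]\}\times Y$. The lines $[w]$ are dense in $\P^1$, hence this closure is $X$.

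\subsubsection*{$X$ contains a minimal sphere}
The element $\gamma_0$ acts on $\{\theta_0\}\times Y$ as $\phi_{-\log\lambda}$. It preserves the cross-section $\{\theta_0\}\times S^3$ and acts on it as $h^{-1}$, which is minimal.

\subsection{End of the proof}
Consider a smooth action on a manifold $M'$, topologically conjugate to the action on $M$, and let $X'\subset M'$ correspond to $X$. The three properties above are topological, so they hold for $X'$. A smooth action of a finite group is linearizable near its fixed points. Hence $X'$ is a {\it smooth} submanifold of $M'$.

Suppose that the action on $M'$ preserves a smooth sub-rigid structure. By Theorem \ref{restriction}, $\SL_2(\Z)$ preserves a non-empty open subset of $X'$ and a rigid structure on it. By minimality, this subset is $X'$. For the same reason, the open set of Theorem \ref{open.dense} is $X'$. So Proposition \ref{obstruction} applies to the sheaf of Killing fields and to $\gamma_0$. But $\gamma_0$ has a minimal set homeomorphic to $S^3$, a contradiction. \qed

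\section{Proof of Theorem \ref{volume.only}}

Here we blow up a single point, and use another freedom in \S\ref{model}: the choice of the linearizing chart.

\subsection{The action}
By Margulis' arithmeticity theorem \cite{Ma}, a finite index normal subgroup of $\Gamma$ maps, with finite kernel, onto a Zariski dense arithmetic subgroup of a connected semisimple $\Q$-group. Induce its adjoint representation to $\Gamma$. We get a representation $\Gamma\to\GL_n(\Z)$ with finite kernel, such that no non-zero vector of $\R^n$ or of $(\R^n)^*$ has a finite orbit. This property passes to finite index subgroups, and is the only one we use. So it is enough to consider $\Gamma$-invariant structures.

Let $U=\R^n\oplus(\R^n)^*$, with the invariant non-degenerate quadratic form $q(a,b)=b(a)$. Let $V=U_1\oplus U_2\oplus U_3$ be the sum of three copies of $U$, with indices modulo $3$, and put $N=6n$. The group $\Gamma$ acts ergodically on the torus $\T^N=V/\Z^N$.

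Let $\psi_i$ be the map of $V$ which replaces $x_i$ by $x_i+q(x_{i+2})\,x_{i+1}$ and keeps the two other components. Put $\psi=\psi_1\psi_2\psi_3$. This is a polynomial automorphism with Jacobian $1$, and it commutes with $\Gamma$. Moreover,
$$\psi(x)=x+W(x)+O(|x|^5),\qquad W(x)_i=q(x_{i+2})\,x_{i+1}.$$
Thus $\psi$ is a linearizing chart at $0\in\T^N$. Let $M=(\T^N-\{0\})\cup E$ be the blow-up in this chart.

Let $\sigma:P^r(M)\to Z$ be an invariant smooth structure. We may assume $r\geq 2$.

\subsection{First step: $\sigma$ is invariant under translations}\label{first}
In the linear coordinates of the torus, $\sigma$ is a map $s:\T^N-\{0\}\to Z$ with $s(\gamma x)=\gamma s(x)$. Fix $\gamma\in\Gamma$, and choose $k_j\to\infty$ with $\gamma_e^{k_j}\to 1$. By Poincar\'e recurrence and Lemma \ref{recurrence}, $s\circ\gamma^{k_j}\to s$ almost everywhere.

Let $u$ be the composition of $s$ with a bounded continuous function on $Z$. Then $u\circ\gamma^{k_j}\to u$ in $L^2$. So the Fourier coefficients of $u$ vanish at all characters that are not periodic under $\gamma$.

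The characters periodic under every $\gamma$ form an invariant subgroup of $\Z^N$. On it, $\Gamma$ acts through a torsion group of integral matrices, which is finite by Minkowski's lemma. This subgroup is therefore trivial. Hence every such $u$ is constant, and $s$ has a constant value $z_0$.

Let $S\subset D^r_N(\C)$ be the stabilizer of $z_0$ for the complexified action.

\subsection{Second step: smoothness along $E$ forces a complex isometry}
Put $\zeta=e^{2\pi i/N}$ and $\Theta=\psi^{-1}\circ\zeta\circ\psi$. This is a polynomial automorphism of $V\otimes\C$ with Jacobian $\zeta^N=1$. We claim that
\begin{equation}\label{jets}
j_x\Theta\in S\quad\text{for all }x\in V\otimes\C.
\end{equation}

Let $\chi$ be the parametrization of $M$ by $(\theta,\rho)$ from \S\ref{model}. For $\rho>0$, the change to linear coordinates is $g(\theta,\rho)=\psi^{-1}(\rho^{1/N}(\theta,1))$. For $(\theta,t)\in\C^{N-1}\times\C^*$, let $\mathcal J(\theta,t)=j_{(\theta,t^N)}g$, computed with the branch of $\rho^{1/N}$ that takes the value $t$. Its coefficients are polynomials in $\theta$, $t$ and $t^{-1}$. So $R(\theta,t)=\mathcal J(\theta,t)^{-1}z_0$ is a morphism to $Z(\C)$. By (\ref{change}),
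$$R(\theta,t)=\sigma_\chi(\theta,t^N)\quad\text{for real $\theta$ and small }t>0.$$

Fix a real $\theta$ and an affine open subset of $Z$ containing $\sigma_\chi(\theta,0)$. The coordinates of $R(\theta,t)$ are rational functions of $t$. Since $\sigma_\chi$ is smooth at $\rho=0$, their Laurent series at $0$ contain only powers of $t^N$. So $R(\theta,\zeta t)=R(\theta,t)$, first for real $\theta$, and then for all $\theta$.

Replacing $t$ by $\zeta t$ replaces the branch $g$ by $\Theta\circ g$. Hence $\mathcal J(\theta,\zeta t)=(j_x\Theta)\,\mathcal J(\theta,t)$, where $x=\psi^{-1}(t(\theta,1))$. This gives (\ref{jets}) on a Zariski dense set, and so everywhere.

\subsection{Third step: $S$ contains all volume preserving jets}
The Lie algebra of the connected group of $r$-jets with Jacobian $1$ is $\g_1\oplus\dots\oplus\g_r$, where $\g_j$ is the space of divergence free homogeneous vector fields of degree $j$. By Pieri's rule, each $\g_j$ is irreducible under $\g_1=\mathfrak{sl}_N(\C)$. Let $\mathfrak s$ be the intersection of this algebra with the Lie algebra of $S$.

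We have $\zeta^{-1}\Theta=\mathrm{id}+(1-\zeta^2)W+O(|x|^5)$, and $\zeta^2\neq 1$. By (\ref{jets}), the curve $\delta\mapsto(j_0\Theta)^{-1}j_{\delta x}\Theta$ lies in $S$. Its linear and quadratic parts are
$$1+\delta^2(1-\zeta^2)\,D_xW+O(\delta^4)\qquad\text{and}\qquad\tfrac12\,\delta\,(1-\zeta^2)\,D^2_xW+O(\delta^3).$$
So the image of $\mathfrak s$ in $\g_1$ contains all the maps $D_xW$, and its image in $\g_1\oplus\g_2$ contains a non-zero element of $\g_2$.

The non-zero blocks of $D_xW$ are
$$q(x_{i+2})\,\mathrm{Id}\in\mathrm{Hom}(U_{i+1},U_i),\qquad x_{i+1}\otimes d_{x_{i+2}}q\in\mathrm{Hom}(U_{i+2},U_i).$$
These six blocks have distinct multidegrees in $(x_1,x_2,x_3)$, so each lies in the span of the maps $D_xW$. Since $q$ is non-degenerate, this span contains the three full blocks $\mathrm{Hom}(U_{i+2},U_i)$. Their brackets give the other off-diagonal blocks, and then all of $\g_1$. By irreducibility of $\g_2$, $\mathfrak s$ maps onto $\g_1\oplus\g_2$.

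Finally, $[\g_2,\g_j]=\g_{j+1}$ for $2\leq j<r$, because it is a submodule and $[y_2^2\partial_1,y_3^j\partial_2]\neq 0$. A subalgebra of the nilpotent algebra $\g_2\oplus\dots\oplus\g_r$ that maps onto $\g_2$ is therefore the whole algebra. We conclude that $\mathfrak s=\g_1\oplus\dots\oplus\g_r$.

By (\ref{change}), every local diffeomorphism of $\T^N-\{0\}$ with Jacobian $1$ preserves $\sigma$. So divergence free fields are Killing fields on $M-E$, and on $M$ by continuity. In linear coordinates centered at a point of $M-E$, the map $y\mapsto y+(y_2^{k+1},0,\dots,0)$ is an isometry with a trivial $k$-jet and a non-trivial $(k+1)$-jet. Hence $\sigma$ is not sub-rigid. This proves the first part.

\subsection{The case of $G$}
Take a cocompact lattice $\Gamma\subset G$ \cite{Bo} and the manifold $M$ above. Let $G$ act by left translations on $(G\times M)/\Gamma$, where $\gamma(g,x)=(g\gamma^{-1},\gamma x)$. This action is analytic, locally free, volume preserving and ergodic.

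An invariant structure lifts to a structure $\tilde\sigma$ on $G\times M$. It is invariant under left translations, and under the maps $(g,x)\mapsto(\gamma g\gamma^{-1},\gamma x)$. Define a structure on $M$, with the same target, by
$$\sigma(jet^r_0\chi)=\tilde\sigma\bigl(jet^r_0(\exp\times\chi)\bigr).$$
Its expression on the torus satisfies $s(\gamma x)=(\Ad\,\gamma\oplus\gamma)\,s(x)$. The argument of \S\ref{first} applies with $\Ad\,\gamma\oplus\gamma$ in place of $\gamma$ in the action on $Z$, and shows that $s$ is constant. The two other steps use only this fact and the smoothness of $\sigma$.

So every local diffeomorphism $f$ of $\T^N-\{0\}$ with Jacobian $1$ preserves $\sigma$. By left invariance, $\mathrm{id}_G\times f$ is a local isometry of $\tilde\sigma$. As above, $\tilde\sigma$ is not sub-rigid. \qed

\end{document}
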